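\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\QF}{\mathsf{Q}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[McKay graphs without character estimates]{McKay graphs for classical groups\\ without character estimates}
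\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liebeck, Shalev and Tiep proved that the McKay graph of a nontrivial irreducible character of a quasisimple group $\Sp_n(q)$ or $\Omega^\epsilon_n(q)$ has diameter at most $16n$ or $32n$, respectively. We give a short elementary proof, valid for all $n$ and $q$, which yields the bounds $15n+1$ and $24n+1$. It applies the Burnside--Brauer argument to one matrix coefficient, and requires no character values. We also shorten the deduction of their theorem on alternating groups from Sellke's theorem on symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be a complex character of a finite group $G$. Drawing an arrow from each $\chi\in\Irr(G)$ to each irreducible constituent of $\alpha\chi$ produces the \emph{McKay graph} $\MC(G,\alpha)$. If $\alpha$ is faithful and takes exactly $N$ values, then by the Burnside--Brauer theorem \cite{Br} every vertex can be reached from every other in fewer than $N$ steps. If $\alpha$ is not faithful, the graph is disconnected, and $\diam\MC(G,\alpha)$ will mean the largest directed diameter of a component. One of the components is $\MC(G/\Ker(\alpha),\alpha)$.

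For simple groups of Lie type, Liebeck, Shalev and Tiep \cite{LST1} bounded these diameters by a quadratic function of the rank. In \cite[Theorem 1]{LST2} they obtained the linear bounds $16n$ for $\Sp_n(q)$ and $32n$ for $\Omega_n^\epsilon(q)$. Our main purpose is to give a simple proof of that theorem, in the following slightly sharper form.

\begin{theorem}\label{main1}
Suppose that $G=\Sp_n(q)$ or $\Omega_n^\epsilon(q)$ is quasisimple, and that $1_G\neq\alpha\in\Irr(G)$. Then
\[
\diam\MC(G,\alpha)\le
\begin{cases}
15n+1 & \text{if } G=\Sp_n(q),\\
24n+1 & \text{if } G=\Omega_n^\epsilon(q).
\end{cases}
\]
\end{theorem}

The proof in \cite{LST2} reduces to a few characters of small degree and bounds their values through a long analysis of Weil characters and dual pairs. It then counts semisimple elements to find the Steinberg character in a power of $\alpha$, and concludes with the theorem of \cite{HSTZ} on the square of the Steinberg character. Later, Larsen and Tiep \cite[Theorem 8.3]{LT} established the bound $O(\log|G|/\log\alpha(1))$, conjectured in \cite{LST1}, for all non-abelian finite simple groups. Apart from the constants this is stronger than Theorem \ref{main1}, but it depends on their deep uniform character bounds.

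None of these results is used in our proof, which runs as follows. We find a vector in a bounded tensor power whose stabilizer is a maximal parabolic subgroup $P$. The associated matrix coefficient is constant on double cosets of $P$, so the indicator function of $P$ is a polynomial of small degree in it. A product of conjugates of this indicator function is the indicator function of $\ZB(G)$, and the theorem follows. Besides basic representation theory and the geometry of forms, we need only a classical fact about conjugating an isometry to its inverse (Proposition \ref{inverse}).

The interpolation step is that of Burnside and Brauer; its analogue for functions on double cosets is familiar from the theory of association schemes (see \cite{BI}). The idea of passing to the fixed space of a unipotent radical in a tensor power, and looking there for a self-dual module, comes from \cite[Lemmas 2.3 and 2.4]{LST2}.

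Our second result concerns alternating groups.

\begin{theorem}\label{main2}
Let $n\ge 8$, let $\alpha$ be a nontrivial irreducible character of $\AAA_n$, and let $\chi\in\Irr(\SSS_n)$ lie above $\alpha$. If $\chi^t$ contains every irreducible character of $\SSS_n$, then $\alpha^{t+12}$ contains every irreducible character of $\AAA_n$.
\end{theorem}

Together with Sellke's theorem \cite{S} for $\SSS_n$, this gives at once the bound $O(\log|\AAA_n|/\log\alpha(1))$ of \cite[Theorem 2]{LST2}. The original proof also relies on \cite{S}; here we simplify only the passage from $\SSS_n$ to $\AAA_n$.

In Section \ref{prel} we carry out the interpolation and construct the fixed vector. Theorem \ref{main1} is then proved in Section \ref{pf1}. Section \ref{pf2}, which can be read independently, deals with the alternating groups.

\section{Some representation theory for symplectic and orthogonal groups}\label{prel}

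\subsection{A reduction lemma}

For a subset $Y$ of $G$, write $I_Y:G\to\{0,1\}$ for its indicator function.

\begin{lem}\label{reduce}
Let $G$ be a finite quasisimple group with $|\ZB(G)|\le 2$, and let $W$ be a $\C G$-module affording $1_G\ne\alpha\in\Irr(G)$. Let $P$ be a maximal subgroup with $r$ double cosets in $G$. Assume that
\begin{enumerate}[\rm(i)]
\item some vector of $W^{\otimes c}$ is fixed by $P$ but not by $G$, and
\item $\ZB(G)$ is an intersection of $b$ conjugates of $P$.
\end{enumerate}
Then $\diam\MC(G,\alpha)\le bc(r-1)+1$.
\end{lem}

\begin{proof}
Let $\FC_k$ be the space of functions on $G$ spanned by the matrix coefficients of the modules $W^{\otimes j}$, $0\le j\le k$. It contains the constants and is invariant under conjugation, and $\FC_k\FC_l\subseteq\FC_{k+l}$.

Choose a $G$-invariant inner product on $W^{\otimes c}$ and a unit vector $v$ as in (i), and put $\phi(g)=\langle gv,v\rangle$. Then $\phi\in\FC_c$, and $\phi$ is constant on each double coset $PgP$. Moreover $\phi(g)=1$ if and only if $gv=v$, which by the maximality of $P$ happens if and only if $g\in P$. Thus the set $T=\phi(G\smallsetminus P)$ has at most $r-1$ elements and does not contain $1$, so
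\[
I_P=\prod_{z\in T}\frac{\phi-z}{1-z}\in\FC_{c(r-1)}.
\]
Multiplying $b$ conjugates of this function, we get $I_{\ZB(G)}\in\FC_{bc(r-1)}$. Put $K=\Ker(\alpha)\le\ZB(G)$ and $N=bc(r-1)+1$. Since central elements act on $W$ as $\pm1$,
\[
I_K=\frac12\Bigl(1+\frac{\alpha}{\alpha(1)}\Bigr)I_{\ZB(G)}\in\FC_N.
\]

Now let $\chi_1,\chi_2$ belong to the same component of $\MC(G,\alpha)$. They lie above the same linear character of $K$, so an irreducible constituent $\psi$ of $\overline{\chi}_1\chi_2$ has $K$ in its kernel. Hence $[I_K,\psi]_G\neq0$, and $\psi$ is not orthogonal to $\FC_N$. By the Schur orthogonality relations, $\psi$ is a constituent of $\alpha^j$ for some $j\le N$. Therefore $[\alpha^j\chi_1,\chi_2]_G=[\alpha^j,\overline{\chi}_1\chi_2]_G>0$, and $\chi_2$ is reached from $\chi_1$ in $j$ steps.
\end{proof}

\subsection{Parabolic subgroups}\label{setup}

In the rest of this section $G$ is quasisimple and is one of the following groups. The facts recalled here are standard; see \cite{KL,Ta}.

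\smallskip
\emph{The symplectic case.} Here $G=\Sp(V)$ and $n=2m$, where $V=\F_q^m\oplus\F_q^m$ carries the form $((x,y),(x',y'))=x^Ty'-y^Tx'$. The group $G$ is primitive of rank $r=m+1$ on the set $X$ of totally isotropic $m$-spaces, the orbit of a pair being determined by the dimension of its intersection. The stabilizer of $E=\F_q^m\oplus0$ is $P=QL$, where
\[
Q=\left\{\begin{pmatrix}I&S\\0&I\end{pmatrix}: S=S^T\right\},\qquad
L=\left\{\begin{pmatrix}A&0\\0&A^{-T}\end{pmatrix}: A\in\GL_m(q)\right\}.
\]
We identify $Q$ with the space of symmetric matrices $S$. For $a\in\F_q^\times$ let $d_a=\diag(aI,I)$; this map multiplies the form by $a$.

\smallskip
\emph{The orthogonal case.} Here $G=\Omega(V)$, where $n=\dim V\ge5$, and $q$ is odd if $n$ is odd. Thus the quadratic form $\QF$ has non-degenerate polar form $(\cdot,\cdot)$. Write $V=\langle e,f\rangle\perp V_0$, with $e,f$ singular and $(e,f)=1$. The group $G$ is primitive of rank $r=3$ on the set $X$ of singular $1$-spaces. The stabilizer of $\langle e\rangle$ is $P=QL$, where $L$ is the stabilizer in $P$ of $\langle f\rangle$, and $Q\cong V_0$ consists of the maps $u_v$ ($v\in V_0$) given by
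\[
e\mapsto e,\qquad f\mapsto f+v-\QF(v)e,\qquad x\mapsto x-(x,v)e\quad(x\in V_0).
\]
For $a\in\F_q^\times$ let $d_a\in\GO(V)$ send $e\mapsto ae$, $f\mapsto a^{-1}f$ and act trivially on $V_0$. For a nonsingular vector $v$ let $s_v$ be the reflection $x\mapsto x-(x,v)\QF(v)^{-1}v$. If $q$ is even, then $G$ has index $2$ in $\GO(V)$ and contains no reflection. If $q$ is odd, the determinant and spinor norm give an isomorphism
\begin{equation}\label{cosets}
\GO(V)/G\cong\{\pm1\}\times\F_q^\times/(\F_q^\times)^2,\qquad d_a\mapsto(1,a),\quad s_v\mapsto(-1,\QF(v)).
\end{equation}
Recall also that $\QF$ takes every nonzero value on any non-degenerate subspace of dimension at least $2$. In particular, for all $q$, each coset of $G$ in $\GO(V)$ contains some $d_a$ or some $s_v$.

\smallskip
In both cases, $\delta_a(g)=d_agd_a^{-1}$ defines an automorphism of $G$, and we have:
\begin{enumerate}[\rm(a)]
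\item $\delta_a$ is trivial on $L$, and is multiplication by $a$ on the $\F_q$-space $Q$;
\item $\delta_{a^2}$ is inner.
\end{enumerate}
Indeed, (a) is immediate from the formulae, while $\delta_{a^2}$ is induced by $\diag(aI,a^{-1}I)\in G$ in the symplectic case and by $d_a^2\in G$ in the orthogonal case.

\subsection{Complex conjugation}

Call $\chi\in\Irr(G)$ \emph{admissible} if $\overline\chi=\chi\circ\delta_a$ for some $a\in\F_q^\times$. Real-valued characters are admissible, with $a=1$. The following result is due to Wonenburger \cite{W} for odd $q$, and to Gow \cite{Gow} and Ellers and Nolte \cite{EN} for even $q$.

\begin{prop}\label{inverse}
Every element of $\GO(V)$ is conjugate in $\GO(V)$ to its inverse. Every element of $\Sp(V)$ is conjugated to its inverse by a linear map which multiplies the alternating form by $-1$.
\end{prop}

\begin{lem}\label{admiss}
Let $\chi\in\Irr(G)$.
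\begin{enumerate}[\rm(i)]
\item In the symplectic case, $\chi$ is admissible.
\item In the orthogonal case, either $\chi$ is admissible, or $\chi^2$ has a nontrivial real-valued irreducible constituent.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The maps multiplying the form by $-1$ make up the coset $Gd_{-1}$. So $g^{-1}$ is $G$-conjugate to $\delta_{-1}(g)$ for each $g\in G$, by Proposition \ref{inverse}.

\smallskip
(ii) Assume that $\chi$ is not admissible; in particular $\chi\ne\overline\chi$. The character $\Ind_G^{\GO(V)}(\chi)$ is real-valued by Proposition \ref{inverse}, and restricting it to $G$ shows that $\overline\chi$ is an $\GO(V)$-conjugate of $\chi$. The conjugating element lies in no coset $Gd_a$, so it may be taken to be a reflection $s_v$. The stabilizer $H$ of $v$ in $G$ centralizes $s_v$. Hence $\chi|_H$ is real-valued, and
\[
[\chi^2,\Ind_H^G(1_H)]_G=[\chi|_H,\chi|_H]_H>0=[\chi^2,1_G]_G.
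\]
It therefore suffices to show that all constituents of the permutation character of $G$ on the orbit $Y=Gv$ are real-valued.

We claim that any $x,y\in Y$ are interchanged by an element of $G$. As $\QF(x)=\QF(y)$, they are interchanged by an element of $\GO(V)$, by Witt's theorem. Reflections in vectors of $R=\langle x,y\rangle^\perp$ fix $x$ and $y$, so we need only check that their images generate $\GO(V)/G$. If $q$ is even, this holds because $\dim R\ge n-2>n/2$, so that $R$ contains a nonsingular vector. If $q$ is odd, the radical of $R$ equals that of $\langle x,y\rangle$, and has dimension at most $1$ since $(x,x)\ne0$. So $R$ has a non-degenerate subspace of dimension at least $n-3\ge2$, and the claim follows from \eqref{cosets}.

We finish with Gelfand's well-known argument. By the claim, every $G$-invariant complex matrix indexed by $Y\times Y$ is symmetric. The orthogonal projection of $\C^Y$ onto a submodule is thus both symmetric and Hermitian, hence real. So every submodule is stable under complex conjugation, and has a real-valued character.
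\end{proof}

\subsection{Fixed vectors in tensor powers}

\begin{lem}\label{fixed}
Let $W$ afford a nontrivial admissible character $\chi\in\Irr(G)$. Then $W^{\otimes4}$ or $W^{\otimes6}$ contains a vector fixed by $P$ but not by $G$.
\end{lem}

\begin{proof}
The equation $x^2+y^2+1=0$ has a solution in $\F_q$. Omitting a zero term if there is one, we obtain $a_1^2+\dots+a_k^2=0$ with $k\in\{2,3\}$ and all $a_i\in\F_q^\times$. Let $\lambda$ be a linear constituent of $\chi$ on the abelian group $Q$. By (a) and (b) of \S\ref{setup}, each character $u\mapsto\lambda(a_i^2u)$ also occurs in $\chi|_Q$; let $0\ne w_i\in W$ be a corresponding eigenvector. Then $w=w_1\otimes\dots\otimes w_k$ is a nonzero element of the space $U$ of $Q$-fixed vectors in $M=W^{\otimes k}$.

The space $U$ is a module for $P/Q\cong L$, with character
\[
\eta(l)=\frac1{|Q|}\sum_{u\in Q}\chi(lu)^k\qquad(l\in L).
\]
Since $\overline\chi=\chi\circ\delta_a$ for some $a$, and $\delta_a$ preserves each coset $lQ$, the character $\eta$ is real-valued. Hence there is a $P$-isomorphism $U^*\to U$. Regard it as a $P$-fixed tensor $v\in U\otimes U\subseteq M\otimes M=W^{\otimes 2k}$.

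As a linear map $M^*\to M$, the tensor $v$ has image $U$. If $G$ fixed $v$, then $U$ would be a $G$-submodule of $M$. The non-central subgroup $Q$ acts trivially on $U$, so the quasisimple group $G$ would too. Then $G$ would fix the pure tensor $w$, and hence the line $\C w_1$. This is impossible, since $W$ is irreducible of dimension greater than $1$.
\end{proof}

\section{Classical groups: Proof of Theorem \ref{main1}}\label{pf1}

It remains to verify hypothesis (ii) of Lemma \ref{reduce}. Bases of this kind are well known; the symplectic construction below is taken from Halasi, Liebeck and Mar\'oti \cite[proof of Theorem 3.3]{HLM}.

\begin{lem}\label{base}
Let $G$ and $X$ be as in \S\ref{setup}, and set $b=5$ in the symplectic case and $b=n$ in the orthogonal case. Then $\ZB(G)$ is the pointwise stabilizer of a set of at most $b$ elements of $X$.
\end{lem}

\begin{proof}
As $\ZB(G)=G\cap\{\pm1\}$ acts trivially on $X$, it is enough to find at most $b$ elements of $X$ which are simultaneously fixed only by scalars.

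In the symplectic case, $\Gamma_S=\{(Sy,y):y\in\F_q^m\}$ lies in $X$ for every symmetric matrix $S$. Let $D=\diag(1,0,\dots,0)$, and let $J$ have $(i,j)$-entry $1$ if $|i-j|=1$, and $0$ otherwise. Suppose that $g\in G$ fixes
\[
E,\quad\Gamma_0,\quad\Gamma_I,\quad\Gamma_D,\quad\Gamma_J.
\]
The first two spaces give $g=\diag(A,A^{-T})$, so that $g\Gamma_S=\Gamma_{ASA^T}$. The third gives $A^T=A^{-1}$, and the last two show that $A$ commutes with $D$ and $J$. Hence the first standard basis vector $y_1$ satisfies $Ay_1=ay_1$ for some $a$, and $AJ^iy_1=aJ^iy_1$ for all $i$. The vectors $J^iy_1$ span $\F_q^m$, so $A^{-T}=A=aI$ and $g$ is scalar.

In the orthogonal case, let $v_1,\dots,v_{n-2}$ be a basis of $V_0$, and suppose that $g\in G$ fixes
\[
\langle e\rangle,\quad\langle f\rangle,\quad\langle f+v_i-\QF(v_i)e\rangle\quad(1\le i\le n-2).
\]
Then $gf=af$ and $ge=a^{-1}e$ for some $a$, and $gV_0=V_0$. The remaining spaces give $gv_i=av_i$ for all $i$. As $V_0$ is non-degenerate, $a^2=1$, and again $g$ is scalar.
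\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $W$ afford $\alpha$. In the symplectic case, Lemmas \ref{admiss}(i), \ref{fixed} and \ref{base} allow us to apply Lemma \ref{reduce} with $b=5$, $c\le6$ and $r-1=n/2$. This gives the bound $15n+1$.

In the orthogonal case, Lemma \ref{admiss}(ii) shows that $W$ or $W^{\otimes2}$ has an irreducible submodule whose character is nontrivial and admissible. Applying Lemma \ref{fixed} to this submodule, we may take $b=n$, $c\le12$ and $r-1=2$ in Lemma \ref{reduce}. This gives the bound $24n+1$.

The only quasisimple orthogonal groups not covered by \S\ref{setup} are $\Omega_3(q)\cong\PSp_2(q)$, $\Omega_4^-(q)\cong\PSp_2(q^2)$, and $\Omega_n(q)\cong\Sp_{n-1}(q)$ with $n$ odd and $q$ even. Each is a quotient of a quasisimple symplectic group of dimension less than $n$. Its McKay graphs are components of McKay graphs of that group, so the symplectic bound applies.
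\end{proof}

\section{Alternating groups: Proof of Theorem \ref{main2}}\label{pf2}

The use of a $3$-cycle and of the branching rule below follows the proof of \cite[Theorem 5]{LST1}.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $G=\AAA_n$, let $\pi$ be its natural permutation character, and let $H=\AAA_{n-3}$ be the pointwise stabilizer of $\{1,2,3\}$. The restriction $\chi|_G$ is $\alpha$ or $\alpha+\alpha^\tau$, where $\tau=(1\,2)$. As $\tau$ centralizes $H$, it follows that $\chi|_H$ is $\alpha|_H$ or $2\alpha|_H$. Hence $\alpha|_H$ is real-valued, and $\alpha^t|_H$ contains every irreducible character of $H$. Consequently
\[
\alpha^t\cdot\Ind_H^G(1_H)=\Ind_H^G(\alpha^t|_H)
\]
contains every irreducible character of $G$. Now $\Ind_H^G(1_H)$ is the permutation character on ordered triples of distinct points, and so is contained in $\pi^3$. Thus it suffices to prove that $\alpha^4$ contains $\pi$.

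The element $(1\,2\,3)$ centralizes $H$ and is not scalar in a representation affording $\alpha$. By Schur's lemma $\alpha|_H$ is reducible, whence
\[
[\alpha^2,\Ind_H^G(1_H)]_G=[\alpha|_H,\alpha|_H]_H\ge2>[\alpha^2,1_G]_G.
\]
So $\alpha^2$ and $\Ind_H^G(1_H)$ share a nontrivial irreducible constituent $\theta$. By Young's rule, $\theta$ lies below the character $\chi^\mu$ of $\SSS_n$ for a partition $\mu$ with $n-3\le\mu_1<n$. Since $\mu_1\ge5$ and at most three nodes lie outside the first row, $\mu$ is neither self-conjugate nor rectangular. Therefore $\theta=\chi^\mu|_G$ is real-valued, and it is reducible on $\AAA_{n-1}$ by the branching rule. This gives $[\theta^2,1_G]_G=1$ and $[\theta^2,\pi]_G\ge2$. As $\pi-1_G$ is irreducible, $\pi$ is contained in $\theta^2$, and hence in $\alpha^4$.
\end{proof}

Finally we recover \cite[Theorem 2]{LST2}. Sellke \cite{S} provides an effective absolute constant $C_1$ such that $\chi^t$ contains every irreducible character of $\SSS_n$ whenever $\chi\in\Irr(\SSS_n)$ is non-linear and $t\ge C_1n\log n/\log\chi(1)$. Let $n\ge5$, let $\alpha\in\Irr(\AAA_n)$ be nontrivial, and put $\rho=\log|\AAA_n|/\log\alpha(1)\ge2$. Note that $n^n\le|\AAA_n|^2$. So for $n\ge8$, Theorem \ref{main2} applies with $t=\lceil2C_1\rho\rceil$. Then $[\alpha^{t+12},\overline\chi_1\chi_2]_{\AAA_n}>0$ for all $\chi_1,\chi_2\in\Irr(\AAA_n)$, and
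\[
\diam\MC(\AAA_n,\alpha)\le2C_1\rho+13\le(2C_1+7)\frac{\log|\AAA_n|}{\log\alpha(1)}.
\]
For $n\le7$ the same bound follows from the Burnside--Brauer theorem, because $\AAA_n$ then has at most $9$ conjugacy classes.

\begin{thebibliography}{HSTZ}

\bibitem[BI]{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem[Br]{Br} R. Brauer, A note on theorems of Burnside and Blichfeldt, \emph{Proc. Amer. Math. Soc.} \textbf{15} (1964), 31--34.

\bibitem[EN]{EN} E. W. Ellers and W. Nolte, Bireflectionality of orthogonal and symplectic groups, \emph{Arch. Math.} \textbf{39} (1982), 113--118.

\bibitem[Go]{Gow} R. Gow, Products of two involutions in classical groups of characteristic $2$, \emph{J. Algebra} \textbf{71} (1981), 583--591.

\bibitem[HLM]{HLM} Z. Halasi, M. W. Liebeck and A. Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, \emph{J. Algebra} \textbf{521} (2019), 16--43; arXiv:1802.06972.

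\bibitem[HSTZ]{HSTZ} G. Heide, J. Saxl, P. H. Tiep and A. E. Zalesski, Conjugacy action, induced representations and the Steinberg square for simple groups of Lie type, \emph{Proc. London Math. Soc.} \textbf{106} (2013), 908--930.

\bibitem[KL]{KL} P. B. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[LT]{LT} M. Larsen and P. H. Tiep, Uniform character bounds for finite classical groups, \emph{Ann. of Math.} \textbf{200} (2024), 1--70; arXiv:2403.09046.

\bibitem[LST1]{LST1} M. W. Liebeck, A. Shalev and P. H. Tiep, On the diameters of McKay graphs for finite simple groups, \emph{Israel J. Math.} \textbf{241} (2021), 449--464; arXiv:1911.13284.

\bibitem[LST2]{LST2} M. W. Liebeck, A. Shalev and P. H. Tiep, McKay graphs for alternating and classical groups, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 5651--5676; arXiv:2007.10530.

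\bibitem[S]{S} M. Sellke, Covering $\mathsf{Irrep}(S_n)$ with tensor products and powers, \emph{Math. Ann.} \textbf{388} (2024), 831--865; arXiv:2004.05283.

\bibitem[Ta]{Ta} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\bibitem[W]{W} M. J. Wonenburger, Transformations which are products of two involutions, \emph{J. Math. Mech.} \textbf{16} (1966), 327--338.

\end{thebibliography}

\end{document}
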